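\documentclass[aps,prl,twocolumn,amsmath]{revtex4-2}
\begin{document}

\title{Absolute Layer-Resolved Spin Densities in Zinc-Blende
Heterostructures from Second Harmonic Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that pump-probe second harmonic generation (SHG) can
measure the electron spin in each layer of a (001) III-V heterostructure in
absolute units. A spin density at rest radiates a bulk second harmonic whose
strength is set by the Dresselhaus constant. To first order in spin-orbit
coupling, the conduction-band law holds for interacting electrons in any
nonequilibrium state and with any band bending. We find its frequency
dependence in closed form in the eight-band model, and prove that the signal is
polarized at right angles to the usual interface and spin-current signals. For
GaAs/GaSb/InAs these results separate interlayer spin transfer from dephasing
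at a single temperature, without a transport model.
\end{abstract}
\maketitle

Whether a heterostructure can deliver spin from one layer to another depends on
how fast the spins cross its interfaces and how fast they dephase. An optical
trace responds to both processes, and its decay does not tell which is
responsible. The ambiguity is pronounced in GaAs/GaSb/InAs, where the band
alignment drives photoexcited electrons across two interfaces.

Two-color Faraday and Kerr rotation can follow, layer by layer, the spin
component along the probe beam~\cite{malajovich}. Second harmonic generation
(SHG) adds sensitivity to interfaces~\cite{pan} and, at normal incidence, to
in-plane spin~\cite{lee}. Glinka {\em et al.}~\cite{glinka} introduced
pump-probe SHG for nonmagnetic multilayers. They took the helicity-odd signal
from GaAs/GaSb/InAs to be proportional, with an unknown coefficient, to the
magnetization at the GaSb/InAs interface. They then used its temperature
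dependence to tell spin redistribution from dephasing. Later work established
SHG from spin currents in semiconductors~\cite{wang10,werake} and
metals~\cite{melnikov}, from photoinduced spin in a topological
insulator~\cite{hsieh}, and from zinc-blende crystals in a magnetic
field~\cite{pavlov}. The analogous signal from valley polarization has been
calculated for independent electrons~\cite{hipolito}. For spins in III-V
multilayers two obstacles remain. The microscopic theory~\cite{wang10,wang12}
omits the inversion asymmetry of the lattice, and so gives no bulk dipole
signal from a spin density at rest. In addition, the signals of a spin current
and of an interface magnetization have the same symmetry~\cite{alekhin}.

In this Letter we show that the omitted asymmetry supplies a third signal, which
can be separated from both of these and is {\em calibrated by bulk constants}.
We derive it first for interacting conduction electrons and then, with its full
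dispersion, in the eight-band model. A mirror selection rule isolates it, and
its dependence on the band gap assigns it to individual layers. The same
coupling makes a spin current visible in linear birefringence. The work is
theoretical, and we report no measurements.

We consider a stack grown along $z\parallel[001]$, with $x\parallel[100]$ and
$y\parallel[010]$. The beam directions of Ref.~\cite{glinka} are interchanged.
The circularly polarized pump is incident obliquely in the $xz$ plane, so that
the spin density ${\bf s}$, defined as $\langle\boldsymbol\sigma\rangle$ per
unit volume, has an $x$ component. The probe, with field
${\bf F}e^{-i\omega t}+{\rm c.c.}$, is incident normally. A rotation by $\pi$
about $z$ reverses all in-plane vectors. The unpumped stack therefore emits no
second harmonic along $z$, whatever electric fields it contains along that
axis. The electron charge is $-e$, and we write the vector potential as
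$\hbar{\bf a}(t)/e$. The amplitude of ${\bf a}$ at frequency $\omega$ is then
${\bf a}_1=e{\bf F}/i\hbar\omega$.

Our central result is the polarization at $2\omega$ produced by electrons near
the band edge of a layer,
\begin{align}
{\cal P}_x&=i\epsilon_0\bigl[C_1s_xF_y^2-(C_1+C_2)s_yF_xF_y\bigr],\nonumber\\
{\cal P}_y&=i\epsilon_0\bigl[(C_1+C_2)s_xF_xF_y-C_1s_yF_x^2\bigr],
\label{main}
\end{align}
where
\begin{align}
C_1&=\frac{e^3\gamma(\omega)}{2\epsilon_0(\hbar\omega)^3}
-\frac{2\chi_{14}\eta(\omega)}{\epsilon(\omega)},\nonumber\\
C_2&=\frac{e^3\gamma(2\omega)}{2\epsilon_0(\hbar\omega)^3}
+\frac{2\chi_{14}\eta(2\omega)}{\epsilon(2\omega)},
\label{C}
\end{align}
and
\begin{equation}
\gamma(\Omega)=\gamma\,
\frac{E_gE_s\,(E_gE_s+\hbar^2\Omega^2)}
{(E_g^2-\hbar^2\Omega^2)(E_s^2-\hbar^2\Omega^2)}.
\label{gamma}
\end{equation}
Here $E_g$ is the band gap and $E_s=E_g+\Delta$ is the gap to the split-off
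band. The constant $\gamma$ is that of the Dresselhaus
term~\cite{dresselhaus} $\gamma\boldsymbol\sigma\cdot\boldsymbol\kappa$, with
$\kappa_x=k_x(k_y^2-k_z^2)$ and cyclic permutations. The remaining quantities
are the dielectric function $\epsilon$, the ordinary nonlinear susceptibility
$\chi_{14}=\chi_{xyz}$, and the Faraday coefficient $\eta$ of
Eq.~(\ref{eta}) below. All are properties of the bulk material. Well below the
gap, $C_1$ and $C_2$ both reduce to $e^3\gamma/2\epsilon_0(\hbar\omega)^3$.

This limit is unaffected by electron-electron interactions. Consider $N$
conduction electrons with the Hamiltonian
\begin{equation}
H=\sum_i\Bigl[\frac{\hbar^2({\bf k}_i+{\bf a})^2}{2m}+h_i
+\boldsymbol\sigma_i\cdot\boldsymbol\Lambda_i({\bf k}_i+{\bf a})\Bigr]+U.
\label{H}
\end{equation}
The wave vectors ${\bf k}_i$ and the uniform field ${\bf a}(t)$ lie in the
plane. The term $h_i$ is any spin-independent Hamiltonian for the motion along
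$z$, including band offsets and band bending. The interaction $U$ is any
spin-independent function of the coordinates that is invariant under a common
in-plane translation. The spin-orbit field $\boldsymbol\Lambda$ is at most cubic
in ${\bf k}$. Its coefficients may depend on $z$ and, in the terms of lower
degree, on $k_z$. It includes the Dresselhaus term with a profile $\gamma(z)$,
all $k$-linear Rashba and interface terms, and the cubic Rashba term
$\alpha_3(z)k^2(\sigma_xk_y-\sigma_yk_x)$.

We claim that, to first order in $\boldsymbol\Lambda$, the {\em entire}
nonlinear part of the sheet current is
\begin{equation}
j_\mu^{NL}(t)=-\frac{e}{2\hbar}\,a_\nu(t)a_\lambda(t)\int dz\;{\bf s}(z,t)\cdot
\frac{\partial^3\boldsymbol\Lambda}
{\partial k_\mu\partial k_\nu\partial k_\lambda},
\label{law}
\end{equation}
where ${\bf s}(z,t)$ is the spin density in the absence of the probe. This holds
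for any probe strength and waveform, and for any many-electron state at the
arrival of the probe. That state may itself have been shaped by spin-orbit
coupling, because the expansion concerns only the duration of the probe.

To prove it, note that the current operator for a sample of area ${\cal A}$ is
$-(e/\hbar{\cal A})\,\partial H/\partial{\bf a}$, or
\begin{equation}
j_\mu=-\frac{e}{\cal A}\Bigl[\frac{\hbar(K_\mu+Na_\mu)}{m}
+\frac1\hbar\sum_i\boldsymbol\sigma_i\cdot
\frac{\partial\boldsymbol\Lambda_i({\bf k}_i+{\bf a})}{\partial k_\mu}\Bigr],
\label{j}
\end{equation}
with ${\bf K}=\sum_i{\bf k}_i$. Since ${\bf K}$ commutes with $H$ at all times,
the response of the first term is strictly linear in ${\bf a}$. The second term
is already of first order in $\boldsymbol\Lambda$, so it may be averaged with
the evolution at $\boldsymbol\Lambda=0$. There the probe adds to the Hamiltonian
only $\hbar^2(2{\bf K}\cdot{\bf a}+Na^2)/2m$. This operator commutes with the
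rest of the Hamiltonian and with every ${\bf k}_i$, $z_i$, $k_{zi}$, and
$\boldsymbol\sigma_i$. The average of any function of these variables is thus
the same as without the probe, and ${\bf a}$ enters Eq.~(\ref{j}) only
explicitly. The Taylor series of $\partial\boldsymbol\Lambda/\partial k_\mu$ in
${\bf a}$ ends at second order, and its last term is Eq.~(\ref{law}).

The separation of the center-of-mass motion used here is the idea behind Kohn's
theorem~\cite{kohn}. It is also known that derivatives of $H$ with respect to
${\bf a}$ give the {\em instantaneous} nonlinear response~\cite{watanabe}.
Equation~(\ref{law}) adds that the retarded nonlinear response vanishes, and
that what remains is the spin density alone. For a given spin profile, the
result does not depend on the electron temperature, the interaction, the
potential along $z$, the $k$-linear couplings, or any spin current. For spins
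along $x$ and a probe along $y$ it reads
\begin{equation}
(j_x^{NL},j_y^{NL})=-\frac{e}{\hbar}\,a_y^2\int dz\,s_x(z)\,
\bigl(\gamma(z),\,3\alpha_3(z)\bigr).
\label{two}
\end{equation}
The bulk and the interface thus radiate in {\em orthogonal polarizations}.
Dividing $j_x^{NL}$ by $-2i\omega$ gives the low-frequency limit of
Eq.~(\ref{main}), integrated over $z$.

A spin current appears instead at the fundamental frequency. In the part of
Eq.~(\ref{j}) linear in ${\bf a}$, the term
$\gamma\sigma_zk_z(k_x^2-k_y^2)$ changes the inverse masses along $x$ and $y$ by
$\pm2\gamma\sigma_zk_z/\hbar^2$. A flow of $z$-polarized spin along $z$, with
density $J=\langle\sigma_z\hbar k_z/m\rangle$ per unit volume, therefore gives
\begin{equation}
\epsilon_{xx}-\epsilon_{yy}=-\frac{4e^2m\gamma}{\epsilon_0\hbar^3\omega^2}\,J.
\label{bire}
\end{equation}
Wang {\em et al.}~\cite{wang12} found no linear birefringence from a spin
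current in their centrosymmetric model, and left the role of inversion
asymmetry open. Equation~(\ref{bire}) shows that the asymmetry produces one,
with no need for the photon momentum.

To obtain the dispersion we use the eight-band Kane model for independent
electrons~\cite{kane}. The conduction state, at zero energy, is coupled to the
three valence orbitals by the vector
\begin{equation}
{\bf u}=P\boldsymbol\pi+iB\boldsymbol\tau(\boldsymbol\pi,\boldsymbol\pi),
\qquad \boldsymbol\pi={\bf k}+{\bf a}.
\end{equation}
Here ${\bf k}$ is three-dimensional,
$\tau_x({\bf b},{\bf c})=(b_yc_z+b_zc_y)/2$ with cyclic permutations, and the
real constants $P$ and $B$ are Kane's parameters. The conduction and valence
blocks are even in $\boldsymbol\pi$, the small $k$-linear valence term being
dropped as usual. At $\boldsymbol\pi=0$ the valence levels lie at $-E_g$ and
$-E_s$. Their projectors are $(2+{\bf L}\cdot\boldsymbol\sigma)/3$ and
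$(1-{\bf L}\cdot\boldsymbol\sigma)/3$, where $(L_k)_{ij}=-i\varepsilon_{kij}$.

Take an electron at ${\bf k}=0$ and expand
${\bf u}(t)=\sum_\Omega{\bf u}_\Omega e^{-i\Omega t}$. A perturbation path that
returns to the conduction band contains an even number of interband steps, and
all other steps are even in ${\bf a}$. The only paths cubic in ${\bf a}$
therefore consist of one $P$ step and one $B$ step. Second-order perturbation
theory in ${\bf u}$ thus gives the quasienergy exactly through order $a^3$.
Using
${\bf u}^\dagger({\bf L}\cdot\boldsymbol\sigma){\bf u}
=-i\boldsymbol\sigma\cdot({\bf u}^*\times{\bf u})$, we find its spin-dependent
part to be
\begin{align}
W&=-i\sum_\Omega D(\Omega)\,\boldsymbol\sigma\cdot
({\bf u}_\Omega^*\times{\bf u}_\Omega),\nonumber\\
D(\Omega)&=\frac13\Bigl(\frac1{E_g+\hbar\Omega}-\frac1{E_s+\hbar\Omega}\Bigr).
\label{W}
\end{align}
By the Hellmann-Feynman theorem for quasienergies~\cite{sambe}, the current at
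frequency $\Omega$ is $-(e/\hbar)\,\partial W/\partial{\bf a}_\Omega^*$. Summing
over the conduction electrons replaces $\boldsymbol\sigma$ by ${\bf s}$. The
filled valence states add a response that does not depend on ${\bf s}$.

The part of Eq.~(\ref{W}) proportional to $P^2$ is the Faraday effect,
$\boldsymbol{\cal P}=i\epsilon_0\eta\,{\bf s}\times{\bf F}$, with
\begin{equation}
\epsilon_0\eta(\Omega)=(eP/\hbar\Omega)^2\,[D(-\Omega)-D(\Omega)].
\label{eta}
\end{equation}
The part proportional to $PB$ is
$PB\sum_\Omega D(\Omega)\,\boldsymbol\sigma\cdot
({\bf a}_\Omega^*\times\boldsymbol\tau_\Omega+{\rm c.c.})$. Since ${\bf a}(t)$
is real, complex conjugation exchanges $\Omega$ and $-\Omega$, so that
\begin{align}
W^{(3)}&=\sum_\Omega\gamma(\Omega)\,\boldsymbol\sigma\cdot
({\bf a}_\Omega^*\times\boldsymbol\tau_\Omega),\nonumber\\
\gamma(\Omega)&=PB\,[D(\Omega)+D(-\Omega)].
\label{W3}
\end{align}
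For static ${\bf a}$ we have
${\bf a}\times\boldsymbol\tau=\boldsymbol\kappa({\bf a})$. This identifies
$\gamma(0)$ with the Dresselhaus constant, and eliminating $PB$ gives
Eq.~(\ref{gamma}).

Now add to ${\bf a}(t)$ a component of amplitude ${\bf a}_2$ at $2\omega$. The
terms of Eq.~(\ref{W3}) that contain ${\bf a}_2^*$ once and ${\bf a}_1$ twice
come from $\Omega=2\omega$ and $\Omega=-\omega$. They are
\begin{equation}
\boldsymbol\sigma\cdot\bigl[\gamma(2\omega)\,{\bf a}_2^*\times
\boldsymbol\tau({\bf a}_1,{\bf a}_1)
+2\gamma(\omega)\,{\bf a}_1\times\boldsymbol\tau({\bf a}_1,{\bf a}_2^*)\bigr].
\label{three}
\end{equation}
For in-plane fields, differentiation with respect to ${\bf a}_2^*$ gives
\begin{multline}
({\cal P}_x,{\cal P}_y)=\frac{ie^3}{2(\hbar\omega)^3}
\bigl[\gamma(2\omega)F_xF_y\,(-s_y,s_x)\\
+\gamma(\omega)(s_xF_y-s_yF_x)(F_y,F_x)\bigr].
\label{direct}
\end{multline}
Equation~(\ref{three}) also contains $\sigma_z$ when the fields have a $z$
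component. A helicity-odd signal at oblique incidence, as in
Ref.~\cite{glinka}, is therefore not by itself evidence of an interface origin.

An absolute calibration must include two further terms linear in ${\bf s}$.
They combine the Faraday effect with the ordinary nonlinearity
$2\epsilon_0\chi_{14}\boldsymbol\tau({\bf F},{\bf F})$. For fields that depend
only on $z$, the $z$ component of the displacement vanishes at both
frequencies. At $\omega$ this requires a longitudinal field
$F_z=-i\eta(\omega)(s_xF_y-s_yF_x)/\epsilon(\omega)$, which adds
$2\epsilon_0\chi_{14}F_z(F_y,F_x)$ to Eq.~(\ref{direct}). At $2\omega$ it
requires a field $F_z'=-2\chi_{14}F_xF_y/\epsilon(2\omega)$, which adds
$i\epsilon_0\eta(2\omega)F_z'(s_y,-s_x)$. The three contributions sum to
Eqs.~(\ref{main}) and (\ref{C}).

The electron momentum does not correct this result at first order. The model is
invariant under $\boldsymbol\pi\to-\boldsymbol\pi$, $B\to-B$, together with a
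sign change of the valence states. A term that is odd in $B$ and cubic in
${\bf a}$ is consequently even in ${\bf k}$.

The polarization contrast in Eq.~(\ref{two}) is a case of an exact selection
rule. Write the emitted amplitude as
${\cal E}_\mu=T_{\mu\nu\lambda}F_\nu F_\lambda$, with $T$ symmetric in its last
two indices. It can be measured by interference with a reference harmonic. Let
$\Delta T$ be half the difference of $T$ between the pump helicities
$\rho=\pm1$. Split the Hamiltonian of the whole stack into parts even and odd
under the reflection $y\to-y$, and multiply the odd part by a formal parameter
$\zeta$. This part holds the tetrahedral couplings, such as $B$, $\chi_{14}$,
and the anisotropy of the interface bonds. The reflection preserves both beam
directions and reverses $\rho$ and $\zeta$. If $n$ is the number of $y$ indices,
then $T(\rho,\zeta)=(-1)^nT(-\rho,-\zeta)$, and hence
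\begin{equation}
\Delta T_{\mu\nu\lambda}(\zeta)=(-1)^{n+1}\Delta T_{\mu\nu\lambda}(-\zeta).
\label{rule}
\end{equation}
The elements $xyy$, $yxy$, and $xxx$ are therefore odd in $\zeta$. {\em Every
mechanism that survives at $\zeta=0$ is absent from them.} This removes the
spin-current signal of Ref.~\cite{wang10}, the magnetization signal of an
isotropic or fourfold-symmetric interface, and their electric-field-induced and
nonlocal counterparts. The rule holds at any pump intensity and in the presence
of absorption and scattering.

By optical reciprocity, a polarization at depth $z$ enters ${\cal E}$ with the
field profile of a $2\omega$ wave sent in from the detector. Let $w(z)$ be this
profile times the square of the probe profile, with constant factors included.
It is known from the linear optics of the stack. Equation~(\ref{main}) then
gives
\begin{align}
\Delta T_{xyy}&=\int dz\,w\,C_1s_x,\qquad \Delta T_{xxx}=0,\nonumber\\
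2\Delta T_{yxy}-\Delta T_{xyy}&=\int dz\,w\,C_2s_x.
\label{signal}
\end{align}
Equation~(\ref{rule}) still permits an interface correction that involves the
tetrahedral couplings, which Eq.~(\ref{signal}) neglects. Such a correction will
in general make $\Delta T_{xxx}$ nonzero, so this element serves as a null test.

The layers are distinguished by the pole of $C_2$ at $2\hbar\omega=E_g$. Label
GaAs, GaSb, and InAs by $l=1,2,3$, and let $S_l$ be the integral of $s_x$ over
layer $l$. If the layers are optically thin, the last integral in
Eq.~(\ref{signal}) is $\sum_lw_lC_{2,l}S_l$. More precisely, if
$|w-w_l|\le\delta|w_l|$ and $s_x$ keeps one sign within a layer, the term of
that layer has a relative error of at most $\delta$. Three probe frequencies
thus give three linear equations for the $S_l$. As an illustration, take
$E_g=1.52$, 0.82, 0.42~eV and $\Delta=0.35$, 0.76, 0.38~eV~\cite{gmitra}. For
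$2\hbar\omega=1.4$, 0.7, and 0.3~eV (rows) and $l=1,2,3$ (columns),
Eq.~(\ref{gamma}) gives
\begin{equation}
\frac{\gamma_l(2\omega)}{\gamma_l}=
\begin{pmatrix}25.3&-6.1&0.33\\ 1.7&6.3&-5.9\\ 1.1&1.3&3.0\end{pmatrix}.
\end{equation}
The determinant is 94\% of the product of the row lengths. For equal weights,
the leading terms of $C_2$ therefore form a well-conditioned system for the
products $\gamma_lS_l$.

Once the $S_l$ are known in common units, transport and dephasing can be
separated. Let $J_{12}$ and $J_{23}$ be the fluxes of $x$-polarized spin through
the two interfaces. Let $R_l$ be the loss in layer $l$ by dephasing and
recombination. After the pump, and with no flow out of the stack,
\begin{gather}
\dot S_1=-J_{12}-R_1,\qquad \dot S_2=J_{12}-J_{23}-R_2,\nonumber\\
\dot S_3=J_{23}-R_3.
\label{balance}
\end{gather}
The fluxes cancel in the total spin $S=S_1+S_2+S_3$. The total loss
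$R_1+R_2+R_3=-\dot S$ is thus measured at every delay, whatever the transport
mechanism. If each $R_l\ge0$, the flux into InAs obeys
\begin{equation}
\dot S_3\le J_{23}\le-\dot S_1-\dot S_2.
\end{equation}
Neither bound can be improved from these data. The lower one is attained when
there is no loss in InAs, and the upper one when all of the loss occurs there.

If in addition $R_l=\Gamma_lS_l$ with constant rates, multiplying the total
balance by $S_l$ and integrating over the measured delays gives
\begin{equation}
\sum_{l'}\Bigl(\int dt\,S_lS_{l'}\Bigr)\Gamma_{l'}=-\int dt\,S_l\dot S.
\end{equation}
The matrix on the left is a Gram matrix, so it is invertible precisely when the
three traces $S_l(t)$ are linearly independent. In that case all three rates
are fixed, and Eq.~(\ref{balance}) yields both fluxes as functions of time.
Reference~\cite{glinka} attributed the 100-ps decay below 180~K to
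redistribution of the spins rather than to dephasing. This becomes testable at
one temperature, since redistribution can lower the interface signal
$\Delta T_{yyy}$ but cannot change $S$.

The predicted signals are small but appear measurable. For GaSb, with
$\gamma\approx105$~eV\,\AA$^3$~\cite{gmitra}, $s_x=10^{17}$~cm$^{-3}$, and
$\hbar\omega=0.25$~eV, the first term of $C_1s_x$ is 7~pm/V. The second is about
a tenth as large for $P=9.7$~eV\,\AA, $\epsilon=14.4$, and $\chi_{14}=1$~nm/V.
At an internal intensity of 100~MW/cm$^2$, a 100-nm layer converts a fraction
$3\times10^{-12}$ of the probe, or a few million photons per second at 100~mW
average power. Suppose the same density of $z$-polarized spins, with
$m=0.04m_0$, crosses 500~nm of GaSb in the 15~ps rise time of
Ref.~\cite{glinka}. Equation~(\ref{bire}) then gives a retardation of about
10~$\mu$rad.

The two derivations have different limits. Equation~(\ref{law}) assumes a
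common in-plane mass and no momentum relaxation. With unequal masses it applies
to each layer separately, insofar as the layers exchange no electrons or
momentum during the probe. We expect, but have not proved, that a scattering
time $\tau_p$ adds relative corrections of order $1/\omega\tau_p$, which is 3\%
for 100~fs at 0.25~eV. Equation~(\ref{gamma}) neglects interactions and the
dispersion due to remote bands. It requires kinetic and confinement energies
small compared with the detunings from $E_g$ and $E_s$. A thin InAs well
therefore calls for a subband calculation, and the 3.1-eV harmonic of
Ref.~\cite{glinka} lies outside the model. Published values of $\gamma$ also
differ by factors of two to three~\cite{gmitra}. Because $C_1$ and $C_2$ are
bulk coefficients, however, they can be measured once on a uniform crystal with
a known injected spin and then used in other stacks.

In summary, an electron spin density in a zinc-blende layer generates a second
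harmonic whose low-frequency strength is fixed by the Dresselhaus constant and
is not renormalized by electron-electron interactions. We have given its
dispersion in closed form, together with a selection rule that separates it
from interface and spin-current SHG. Pump-probe SHG can thereby yield the
absolute spin content of each layer, from which the dephasing loss follows
directly and the interlayer spin flux can be bounded or determined.

\end{document}
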